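\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Fn}{Fn}
\DeclareMathOperator{\dom}{dom}

\title{Forcing embeddings into the Calkin algebra with norm inequalities}
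\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farah, Katsimpas and Vaccaro that every \cstar-algebra embeds into the Calkin algebra in a ccc forcing extension. As in their work, it follows that the embeddability of all \cstar-algebras of density character below the continuum holds under Martin's Axiom and is independent of ZFC. Our conditions are finite sets of norm inequalities, ordered by reverse inclusion, and an explicit finite-rank rotation takes the place of Voiculescu's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Let $H=\ell_2(\N)$. The Calkin algebra $\cQ(H)=\cB(H)/\cK(H)$ plays for \cstar-algebras much the same role that $\cP(\N)/\Fin$ plays for Boolean algebras, and the two have parallel embedding theories. Every Boolean algebra of cardinality $\aleph_1$ embeds into $\cP(\N)/\Fin$, by Parovi\v cenko's theorem. A Boolean algebra of any size can be made to embed by a ccc forcing with finite conditions (see \cite[\S 3.1]{FKV}).

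Both facts have noncommutative counterparts. Farah, Hirshberg and Vignati \cite{FHV} embedded every \cstar-algebra of density character $\aleph_1$ into $\cQ(H)$. Larger algebras need not embed, even if their density character is at most $2^{\aleph_0}$; examples in Cohen extensions were found by Vaccaro \cite{Vac} and by G{\l}odkowski and Koszmider \cite{GK}. The subject of this note is the following result of Farah, Katsimpas and Vaccaro \cite[Theorem~1.1]{FKV}.

\begin{theorem}\label{T.indep}
Let $(\ast)$ be the statement that all \cstar-algebras of density character less than $2^{\aleph_0}$ embed into $\cQ(H)$. Then $(\ast)$ is independent of $\mathrm{ZFC}+2^{\aleph_0}=\aleph_3$, and hence of $\mathrm{ZFC}$. The value $\aleph_3$ is the least possible, since $2^{\aleph_0}\leq\aleph_2$ implies $(\ast)$.
\end{theorem}

Nearly all of the work in \cite{FKV} goes into the next theorem and its corollary, and it is for these that we give a new proof.

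\begin{theorem}\label{T.main}
Let $A$ be a \cstar-algebra. There is a ccc poset $\bbP_A$ which forces that $A$ embeds into $\cQ(H)$. Moreover, $\bbP_A$ has precaliber $\aleph_1$, and the embedding is unital if $A$ is unital.
\end{theorem}

\begin{corollary}\label{C.MA}
Martin's Axiom implies $(\ast)$.
\end{corollary}

Precaliber $\aleph_1$ strengthens property K, which is the chain condition obtained in \cite{FKV}. Theorem~\ref{T.indep} follows from the corollary just as it does there.

\begin{proof}[Proof of Theorem~\ref{T.indep}]
If ZFC is consistent, then so is Martin's Axiom together with $2^{\aleph_0}=\aleph_3$ (\cite[Theorem~V.4.1]{Kunen}). In such a model $(\ast)$ holds by Corollary~\ref{C.MA}.

By Lemma~\ref{L.Cohen} below, it is also consistent that $2^{\aleph_0}=\aleph_3$ and $\cQ(H)$ has no strictly increasing $\omega_2$-sequence of projections. The algebra $C(\omega_2+1)$ has density character $\aleph_2$, and the characteristic functions of the intervals $[0,\alpha]$, for $\alpha<\omega_2$, form such a sequence in it. So $(\ast)$ fails in this model.

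The last sentence of the theorem follows from \cite[Theorem~A]{FHV}, which says that all \cstar-algebras of density character at most $\aleph_1$ embed into $\cQ(H)$. We make no other use of that result.
\end{proof}

The proof of Theorem~\ref{T.main} in \cite{FKV} is the only earlier one we know. There $A$ is first enlarged to a simple algebra. A condition is a finite-rank approximation to an embedding, subject to the existence of a representation, called a promise, along which it can be continued. Transitivity of the order and the density of the relevant sets require separate estimates for sums, adjoints and products. Voiculescu's theorem is needed both for density and for the chain condition, and the latter also relies on the embeddings constructed in \cite{FHV}. The authors ask for a simpler forcing notion in \cite[\S 5]{FKV}.

We keep their general plan, their use of a $\Delta$-system, and their idea that a condition should be backed by a representation. The difference is that our conditions contain no operators. We fix one representation of $A$, in general nonseparable, and take as conditions the finite sets of norm inequalities that hold in some finite-rank perturbation of it. The order is reverse inclusion. Since a perturbation is defined on all the generators of $A$ at once, density amounts to renumbering an orthonormal sequence. The chain condition comes from a unitary that moves one perturbation onto another and almost commutes with the root of the $\Delta$-system. The whole argument uses only the Gelfand--Naimark theorem, weak compactness of the unit ball of $\cB(H)$, and the $\Delta$-System Lemma.

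Two techniques are borrowed from elsewhere. Forcing with finite satisfiable sets of inequalities is Robinson's finite forcing, which is developed for \cstar-algebras in \cite[Appendix~A]{GS} and \cite[Chapter~6]{Muenster}. The unitary in Lemma~\ref{L.rot} is a form of Berg's gradual exchange (\cite{Berg}, \cite{BD}), built from an explicit quasicentral element in the sense of Arveson \cite{Arv}. Moving vectors by the exponential of an almost central element is also a key step in the homogeneity theorems for pure states in \cite{FKK} and \cite[\S 3]{KOS}.

Section~\ref{S.prelim} fixes notation and contains the rotation lemma and the fact about Cohen reals used above. In Section~\ref{S.main} we define $\bbP_A$ and prove Theorem~\ref{T.main} and Corollary~\ref{C.MA}. Section~\ref{S.remarks} closes with a question.

\section{Preliminaries and notation}\label{S.prelim}

\subsection{\cstar-algebras}
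An embedding is an injective $*$-homomorphism, and the density character of a \cstar-algebra is the least size of a dense subset. Let $P_n\in\cB(H)$ be the projection onto the span of the first $n$ basis vectors. We identify this span with $\C^n$. The quotient map $\rho\colon\cB(H)\to\cQ(H)$ satisfies
\begin{equation}\label{E.ess}
\|\rho(T)\|=\inf_n\|(1-P_n)T\|.
\end{equation}
We write $[a,b]=ab-ba$.

\begin{lemma}\label{L.rot}
Let $Z$ be a finite set of contractions on an infinite-dimensional Hilbert space $L$, let $n\in\N$ and let $\e>0$. The isometries $\C^n\to L$ can be partitioned into finitely many classes so that, for any $W$ and $W'$ in the same class, there is a unitary $u$ on $L\oplus L$ such that
\begin{enumerate}
\item\label{I.rank} $u-1$ has finite rank,
\item\label{I.move} $u(W\xi,0)=(0,W'\xi)$ for all $\xi\in\C^n$,
\item\label{I.comm} $\|u(a\oplus a)u^*-a\oplus a\|<\e$ for all $a\in Z$.
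\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ is closed under adjoints. Fix an integer $N>5/\e$, let $d_j=n(|Z|+1)^j$ for $0\leq j\leq N$, and let $d=d_N$. In $M_d(\C)$ put
\[
D_0=P_n,\qquad D_j=P_{d_j}-P_{d_{j-1}}\quad(1\leq j\leq N),\qquad
e=\sum_{j=0}^N\Bigl(1-\frac jN\Bigr)D_j .
\]
For a finite-dimensional subspace $E\subseteq L$, the dimension of $E+\sum_{a\in Z}aE$ is at most $(|Z|+1)\dim E$. Hence each isometry $W\colon\C^n\to L$ can be extended, in $N$ steps, to an isometry $\tilde W\colon\C^d\to L$ such that
\[
a\tilde W\C^{d_j}\subseteq\tilde W\C^{d_{j+1}}\qquad(a\in Z,\ j<N).
\]
Fix such an extension and let $a_W=\tilde W^*a\tilde W\in M_d(\C)$. The range of $e$ is $\C^{d_{N-1}}$, so the inclusions above, for $a$ and for $a^*$, give
\begin{equation}\label{E.int}
a\tilde We=\tilde Wa_We\qquad\text{and}\qquad e\tilde W^*a=ea_W\tilde W^*.
\end{equation}
They also give $D_ia_WD_j=0$ for $|i-j|\geq2$. Therefore
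\[
[e,a_W]=\frac1N\sum_{j<N}D_ja_WD_{j+1}-\frac1N\sum_{j<N}D_{j+1}a_WD_j .
\]
In each sum the summands are contractions with orthogonal supports and orthogonal ranges, so $\|[e,a_W]\|\leq2/N$.

The unit ball of $M_d(\C)$ is compact. We can thus partition the isometries into finitely many classes so that $\|a_W-a_{W'}\|\leq1/N$ for all $a\in Z$ whenever $W$ and $W'$ are in the same class. For such a pair let $s=\tilde W'e\tilde W^*$. This operator has finite rank, $sW=W'$ and $s^*W'=W$. By \eqref{E.int},
\[
\|as-sa\|=\|\tilde W'(a_{W'}e-ea_W)\tilde W^*\|\leq3/N\qquad(a\in Z).
\]
Taking adjoints gives the same bound for $s^*$. Define
\[
h=\begin{pmatrix}0&-s^*\\ s&0\end{pmatrix},\qquad u=\exp\Bigl(\frac\pi2h\Bigr).
\]
As $h$ is skew-adjoint and of finite rank, $u$ is a unitary satisfying \eqref{I.rank}. Since $h(W\xi,0)=(0,W'\xi)$ and $h(0,W'\xi)=-(W\xi,0)$, we have
\[
\exp(\theta h)(W\xi,0)=\cos\theta\,(W\xi,0)+\sin\theta\,(0,W'\xi),
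\]
which gives \eqref{I.move}. Finally, let $b=a\oplus a$ with $a\in Z$. The derivative of $\theta\mapsto\exp(\theta h)\,b\exp(-\theta h)$ has norm $\|[h,b]\|\leq3/N$. Hence $\|ubu^*-b\|\leq3\pi/(2N)<\e$.
\end{proof}

\subsection{Set Theory and Forcing}
Our terminology follows \cite{Kunen}. A poset has \emph{precaliber} $\aleph_1$ if every uncountable set of conditions has an uncountable subset in which any finitely many conditions have a common extension. Such a poset is ccc. Martin's Axiom says that, given fewer than $2^{\aleph_0}$ dense subsets of a ccc poset, some filter meets them all. The $\Delta$-System Lemma (\cite[Lemma~III.2.6]{Kunen}) says that for any finite sets $F_\alpha$, $\alpha<\omega_1$, there are an uncountable $S\subseteq\omega_1$ and a set $Z$, the \emph{root}, with $F_\alpha\cap F_\beta=Z$ for all distinct $\alpha,\beta\in S$.

As in \cite{FKV}, a \cstar-algebra or Hilbert space of the ground model is identified in a forcing extension with its completion. Bounded operators extend uniquely to the completions, and this preserves norms, algebraic identities and the property of having finite rank.

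The next lemma is needed only for the negative half of Theorem~\ref{T.indep}. The argument is Kunen's \cite{KunenThesis}, and it was adapted to $\cQ(H)$ by Vaccaro \cite{Vac}.

\begin{lemma}\label{L.Cohen}
Assume the Continuum Hypothesis. The Cohen poset $\Fn(\omega_3,2)$ forces that $2^{\aleph_0}=\aleph_3$ and that $\cQ(H)$ has no strictly increasing $\omega_2$-sequence of projections.
\end{lemma}

\begin{proof}
The value of the continuum comes from the usual count of nice names. Code operators on $H$ by subsets of $\N$, using their matrices. Suppose that $q$ forces the nice names $\dot r_\alpha$, $\alpha<\omega_2$, to code operators $T_\alpha$ such that the $\rho(T_\alpha)$ are strictly increasing projections. Each $\dot r_\alpha$ is supported on a countable set $S_\alpha\subseteq\omega_3$ containing $\dom(q)$. By the Continuum Hypothesis, $\aleph_2$ of these sets form a $\Delta$-system (\cite[Theorem~9.19]{Jech}), and a countable set supports at most $\aleph_1$ nice names. So there are $\alpha<\beta$ and a bijection $S_\alpha\to S_\beta$ that fixes $S_\alpha\cap S_\beta$ pointwise and carries $\dot r_\alpha$ to $\dot r_\beta$. Extend it to an involution of $\omega_3$. The induced automorphism of the poset fixes $q$ and exchanges the two names. Thus $q$ forces both $\rho(T_\alpha)<\rho(T_\beta)$ and $\rho(T_\beta)<\rho(T_\alpha)$, a contradiction.
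\end{proof}

\section{The Generic Embedding}\label{S.main}

\subsection{The Poset}
After adding a unit if necessary, we may assume that $A$ is unital and nonzero. Let $\kappa$ be its density character, and fix a set $X$ of at most $\kappa$ contractions that generates $A$. Take a faithful unital representation of $A$ on a Hilbert space $L_0$, and regard $A$ as acting on $L=L_0\otimes\ell_2$ by $a\otimes1$. Infinite multiplicity has two consequences. First, $\|a+k\|\geq\|a\|$ whenever $a\in A$ and $k\in\cB(L)$ has finite rank. Second, there is a unitary $L\oplus L\to L$ that carries $a\oplus a$ to $a$ for all $a\in A$.

A \emph{term} is an element of the free unital $*$-algebra over $\Q+i\Q$ on the variables $x_a$, for $a\in X$, and $y_n$, for $n\in\N$. There are at most $\kappa$ terms. For a term $t$, let $\bar t\in A$ be the result of substituting $a$ for $x_a$ and $0$ for every $y_n$. The elements $\bar t$ are dense in $A$. In the end $x_a$ will become a lift to $\cB(H)$ of the image of $a$, and $y_n$ will become $P_n$.

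\begin{definition}\label{D.real}
A \emph{realization} $M$ consists of an isometry $V\colon H\to L$ and contractions $T_a\in\cB(L)$, for $a\in X$, such that each $T_a-a$ has finite rank. The \emph{value} $t^M\in\cB(L)$ of a term $t$ is obtained by substituting $T_a$ for $x_a$ and $VP_nV^*$ for $y_n$.
\end{definition}

We shall use three immediate properties of realizations.
\begin{itemize}
\item[(R1)] The operator $t^M-\bar t$ has finite rank. In particular $\|t^M\|\geq\|\bar t\|$.
\item[(R2)] For each term $t$ there is a constant $C_t$ such that, for all $M$ and $M'$,
\[
\|t^M\|\leq C_t\qquad\text{and}\qquad\|t^M-t^{M'}\|\leq C_t\max_v\|v^M-v^{M'}\|,
\]
where $v$ ranges over the variables in $t$. This is because all variables take contractions as values.
\item[(R3)] Let $E\subseteq L$ be a subspace of finite dimension $m$ that contains $V\C^n$. We can replace $V$ by an isometry that agrees with it on $\C^n$ and maps $\C^m$ onto $E$. The value of $y_m$ is then the projection onto $E$, while the values of $y_1,\dots,y_n$ and of all $x_a$ are unchanged.
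\end{itemize}

\begin{definition}\label{D.poset}
A \emph{constraint} is a formal inequality $\|t\|<r$ or $\|t\|>r$, where $t$ is a term and $r\in\R$. A realization $M$ \emph{satisfies} it if it is true of $t^M$. The conditions of $\bbP_A$ are the finite sets of constraints that are simultaneously satisfied by some realization, and $q\leq p$ means $q\supseteq p$.
\end{definition}

The perturbations cannot be dispensed with. Suppose that $X$ contains uncountably many orthogonal nonzero projections $a$. If we insisted on $T_a=a$, the conditions $\{\|(1-x_a)y_1\|<1/2\}$ would form an uncountable antichain.

\subsection{Density and the Chain Condition}
A single kind of dense set suffices. For a term $t$ and a rational $\e>0$, let $\cD_{t,\e}$ be the set of conditions that, for some $m$, contain both constraints
\begin{equation}\label{E.dense}
\|(1-y_m)t\|<\|\bar t\|+\e\qquad\text{and}\qquad\|y_mty_m\|>\|\bar t\|-\e .
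\end{equation}

\begin{proposition}\label{P.dense}
Each $\cD_{t,\e}$ is dense in $\bbP_A$.
\end{proposition}

\begin{proof}
Let $M$ satisfy a condition $p$, and choose $n$ so that no $y_j$ with $j>n$ occurs in $p$ or in $t$. By (R1) there is a finite-dimensional subspace $E$ that contains $V\C^n$, the range of $t^M-\bar t$, and unit vectors $\xi,\eta$ with $|\langle t^M\xi,\eta\rangle|>\|\bar t\|-\e$. Apply (R3) to $E$. The resulting realization still satisfies $p$ and gives $t$ the same value. It satisfies the first constraint in \eqref{E.dense} because $(1-y_m^M)t^M=(1-y_m^M)\bar t$, and the second because $\xi,\eta\in E$.
\end{proof}

\begin{proposition}\label{P.embed}
Let $\Gamma$ be a set of constraints, every finite subset of which is satisfied by some realization. Suppose that for every term $t$ and rational $\e>0$ there is $m$ such that both constraints \eqref{E.dense} belong to $\Gamma$. Then $A$ embeds unitally into $\cQ(H)$.
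\end{proposition}

\begin{proof}
For each finite $p\subseteq\Gamma$ choose a realization satisfying $p$. Write $V_p$ for its isometry and $t^p$ for the value it gives to $t$. Let $\cU$ be an ultrafilter on the set of finite subsets of $\Gamma$ that contains $\{p:\gamma\in p\}$ for every $\gamma\in\Gamma$. By (R2), the limit
\[
\Psi(t)=\lim_{p\to\cU}V_p^*t^pV_p\in\cB(H)
\]
exists in the weak operator topology. The map $\Psi$ is unital, $(\Q+i\Q)$-linear and $*$-preserving, and
\[
\Psi(y_mt)=P_m\Psi(t),\qquad\Psi(ty_m)=\Psi(t)P_m,\qquad\|\Psi(t)\|\leq\lim_{p\to\cU}\|t^p\|.
\]
For fixed $m$ and $n$, the finite matrices $P_mV_p^*t^pV_pP_n$ converge to $P_m\Psi(t)P_n$ in norm.

We first show that $\|\rho(\Psi(t))\|=\|\bar t\|$ for every $t$. Given $\e$, take $m$ as in the hypothesis. Then
\[
\|(1-P_m)\Psi(t)\|\leq\|\bar t\|+\e,\qquad
\|P_m\Psi(t)P_m\|=\lim_{p\to\cU}\|(y_mty_m)^p\|\geq\|\bar t\|-\e .
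\]
As $\e$ is arbitrary, $\|\rho(\Psi(t))\|\leq\|\bar t\|\leq\|\Psi(t)\|$. Apply the second of these inequalities to the term $(1-y_n)t$, whose image in $A$ is also $\bar t$. We get $\|\bar t\|\leq\|(1-P_n)\Psi(t)\|$ for all $n$, and \eqref{E.ess} gives the desired equality.

Next we show that $\Psi$ is multiplicative. Fix terms $s$ and $t$, an integer $n$ and a rational $\e>0$. Since $\overline{ty_n}=0$, there is $m$ such that $\Gamma$ contains the constraint $\|w\|<\e$, where $w=(1-y_m)ty_n$. We have
\[
V_p^*(sy_mty_n)^pV_p=(V_p^*s^pV_p)(P_mV_p^*t^pV_pP_n).
\]
The first factor is bounded and converges weakly, and the second converges in norm. Hence $\Psi(sy_mty_n)=\Psi(s)P_m\Psi(t)P_n$, and therefore
\[
\bigl(\Psi(st)-\Psi(s)\Psi(t)\bigr)P_n=\Psi(sw)-\Psi(s)\Psi(w).
\]
The right-hand side has norm at most $2C_s\e$. As $\e$ and $n$ are arbitrary, $\Psi(st)=\Psi(s)\Psi(t)$.

Thus $\bar t\mapsto\rho(\Psi(t))$ is a well-defined, isometric, unital $*$-homomorphism on a dense $(\Q+i\Q)$-subalgebra of $A$. Its continuous extension to $A$ is the required embedding.
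\end{proof}

It remains to verify the chain condition. We use Lemma~\ref{L.rot} to move the perturbations belonging to different conditions to one place, where they nearly agree on the generators that they share.

\begin{proposition}\label{P.ccc}
Given $p_\alpha\in\bbP_A$ for $\alpha<\omega_1$, there is a realization that satisfies $p_\alpha$ for uncountably many $\alpha$. In particular, $\bbP_A$ has precaliber $\aleph_1$.
\end{proposition}

\begin{proof}
Let $M_\alpha=(V_\alpha,(T^\alpha_a)_{a\in X})$ satisfy $p_\alpha$, and let $F_\alpha$ be the finite set of those $a$ for which $x_a$ occurs in $p_\alpha$. Apply (R3) to a subspace containing the ranges of $T_a^\alpha-a$ and $(T_a^\alpha-a)^*$ for $a\in F_\alpha$. This lets us assume that, for some $n_\alpha$, no $y_j$ with $j>n_\alpha$ occurs in $p_\alpha$ and
\[
T^\alpha_a=a+W_\alpha c^\alpha_aW_\alpha^*\qquad(a\in F_\alpha),
\]
where $W_\alpha$ is the restriction of $V_\alpha$ to $\C^{n_\alpha}$ and $c_a^\alpha\in M_{n_\alpha}(\C)$. Constraints are strict inequalities, so there is a rational $\e_\alpha>0$ such that $M_\alpha$ satisfies each constraint in $p_\alpha$ with a margin greater than $2C_t\e_\alpha$, where $t$ is the term in that constraint.

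By the $\Delta$-System Lemma and the separability of matrix algebras, there is an uncountable $S\subseteq\omega_1$ on which $n_\alpha=n$ and $\e_\alpha=\e$ are constant, the sets $F_\alpha$ form a $\Delta$-system with root $Z$, and
\[
\|c^\alpha_a-c^\beta_a\|<\e\qquad(\alpha,\beta\in S,\ a\in Z).
\]
Shrinking $S$ once more, we may assume that all $W_\alpha$, for $\alpha\in S$, lie in one class of the partition given by Lemma~\ref{L.rot} for $Z$, $n$ and $\e$. Fix $\beta\in S$. For each $\alpha\in S$ let $u_\alpha$ be the unitary that the lemma provides for $W=W_\alpha$ and $W'=W_\beta$. Then
\begin{equation}\label{E.move}
u_\alpha(W_\alpha cW_\alpha^*\oplus0)u_\alpha^*=0\oplus W_\beta cW_\beta^*\qquad(c\in M_n(\C)).
\end{equation}

The representation $a\mapsto a\oplus a$ is unitarily equivalent to the given one, so we may work with realizations on $L\oplus L$. Let $M'_\alpha$ consist of the isometry $\xi\mapsto u_\alpha(V_\alpha\xi,0)$ and the contractions $u_\alpha(T_a^\alpha\oplus a)u_\alpha^*$. This is a realization because $u_\alpha-1$ has finite rank. For every term $t$ we have $t^{M'_\alpha}=u_\alpha(t^{M_\alpha}\oplus\bar t)u_\alpha^*$, so (R1) gives
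\begin{equation}\label{E.same}
\|t^{M'_\alpha}\|=\|t^{M_\alpha}\|.
\end{equation}

Now let $M$ consist of the isometry $\xi\mapsto(0,V_\beta\xi)$ and the contractions
\[
T_a=\begin{cases}
x_a^{M'_\alpha}&\text{if $a\in F_\alpha\setminus Z$ for some $\alpha\in S$},\\
a\oplus T_a^\beta&\text{otherwise.}
\end{cases}
\]
The sets $F_\alpha\setminus Z$ are pairwise disjoint, so $M$ is a well-defined realization. Fix $\alpha\in S$. The realizations $M$ and $M'_\alpha$ agree on $x_a$ for $a\in F_\alpha\setminus Z$ by definition, and on $y_1,\dots,y_n$ by \eqref{E.move}. For $a\in Z$, \eqref{E.move} gives
\[
x_a^{M'_\alpha}-x_a^M=\bigl(u_\alpha(a\oplus a)u_\alpha^*-a\oplus a\bigr)+\bigl(0\oplus W_\beta(c^\alpha_a-c^\beta_a)W_\beta^*\bigr),
\]
which has norm less than $2\e$. By (R2) and \eqref{E.same}, the numbers $\|t^M\|$ and $\|t^{M_\alpha}\|$ differ by at most $2C_t\e$ for every term $t$ in $p_\alpha$. By the choice of $\e_\alpha$, it follows that $M$ satisfies $p_\alpha$.

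In particular, the union of finitely many $p_\alpha$ with $\alpha\in S$ is a condition extending each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main} and Corollary~\ref{C.MA}]
By Proposition~\ref{P.ccc}, $\bbP_A$ has precaliber $\aleph_1$ and is therefore ccc. Suppose that a filter $G\subseteq\bbP_A$ meets all of the dense sets $\cD_{t,\e}$ of Proposition~\ref{P.dense}. Every finite subset of $\Gamma=\bigcup G$ is contained in a member of $G$, so $\Gamma$ satisfies the hypotheses of Proposition~\ref{P.embed}.

There are at most $\kappa$ sets $\cD_{t,\e}$. If $\kappa<2^{\aleph_0}$, Martin's Axiom supplies such a filter, and the corollary follows.

For the theorem, let $G$ be generic over the ground model and work in the extension. The set $X$ generates the completion of $A$, and each ground model realization extends to a realization on the completion of $L$ that satisfies the same constraints. So Proposition~\ref{P.embed}, applied in the extension, embeds the completion of $A$ unitally into the Calkin algebra of the extension.
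\end{proof}

\section{Concluding remarks}\label{S.remarks}

The proof of Corollary~\ref{C.MA} uses Martin's Axiom only for posets of precaliber $\aleph_1$. It is natural to ask whether the axiom can be weakened further. Lemma~\ref{L.rot} is applied to a single set $Z$, so our amalgamation relies on the sets $F_\alpha$ forming a $\Delta$-system. It does not show that $\bbP_A$ is $\sigma$-centered when $\kappa\leq2^{\aleph_0}$, and we do not know the answer to the following.

\begin{question}
Does Martin's Axiom for $\sigma$-centered posets imply $(\ast)$?
\end{question}

\end{document}
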